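\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\let\phi=\varphi
\let\kappa=\varkappa
\let\epsilon=\varepsilon

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hX}{\hat X}
\newcommand{\hY}{\hat Y}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Plane curves and the 4D MAS equation]{Coverings associated with plane curves and their recursion operators for the 4D Mart\'inez Alonso--Shabat equation}
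\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a plane algebraic curve $P(\mu,\nu)=0$ containing the line $\mu=0$ we assign a covering of the 4D Mart\'inez Alonso--Shabat equation $u_{ty}=u_zu_{xy}-u_yu_{xz}$. The non-Abelian covering of \cite{Voj} is the case $P=\mu\nu$. In each of these coverings we find all nonlocal symmetries and all recursion operators, with no restriction on the order. The symmetries form an explicit Lie algebra of vector fields, and every shadow lifts to a symmetry. The recursion operators are hereditary and form the algebra $\K[\mu,\nu,1/P]$. The same is proved for the 4D Pavlov equation and for the five-dimensional equation of which both are reductions.
\end{abstract}

\maketitle

\section*{Introduction}

Most symmetries of a multidimensional integrable equation become visible only after nonlocal variables are adjoined, that is, in a differential covering \cite{Boch}. Two kinds of objects occur there. A \emph{shadow} is a solution of the linearized equation which may involve the nonlocal variables. A \emph{full-fledged nonlocal symmetry} also prescribes how these variables move. Only the latter form a Lie algebra, and in general a shadow need not lift to a symmetry.

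Recursion operators connect these objects into hierarchies. Both the symmetries and the operators are usually found by solving the determining equations up to a fixed order and then taking commutators and compositions. This produces many examples, but it cannot show that nothing has been missed. Here we construct a large family of coverings of the 4D Mart\'inez Alonso--Shabat (MAS) equation, and in each of them we solve the determining equations in all orders.

The paper is organized as follows. Section~\ref{sec:1} reviews the earlier work and states the questions. The coverings are introduced in Section~\ref{sec:2}, and their recursion operators and symmetries are constructed in Section~\ref{sec:3}. Section~\ref{sec:4} develops a symbol calculus. In Section~\ref{sec:5} it is used to prove the main results, Theorems~\ref{thm:1} and~\ref{thm:2}, which say that the constructions are exhaustive. Section~\ref{sec:6} treats two related equations. We use the standard language of jets, coverings and Cartan forms, for which see \cite{Boch,KV}.

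\section{Preliminaries}
\label{sec:1}

The 4D MAS equation $\E$,
\begin{equation}\label{eq:mas}
u_{ty}=u_zu_{xy}-u_yu_{xz},
\end{equation}
goes back to \cite{MAS}. Its Lax pair \cite{Mor} says that the fields
\begin{equation}\label{eq:lax}
X=\mu D_y-u_yD_x,\qquad Y=\mu D_z+D_t-u_zD_x
\end{equation}
commute on $\E$. Here $\mu$ is the reciprocal of the parameter $\lambda$ of \cite{KV,Voj}. Both fields annihilate $\mu$ and
\[
\nu=\mu t-z,\qquad \sigma=\nu/\mu .
\]
We shall also need the adjoint pair $\hX=X+u_{xy}$, $\hY=Y+u_{xz}$, cf.\ \cite{MarSer,Serg}. Since $[X,gD_x]=\hX(g)D_x$ and $[Y,gD_x]=\hY(g)D_x$, these operators commute as well. The linearization of \eqref{eq:mas} is
\begin{equation}\label{eq:ell}
\ell=D_tD_y-u_zD_xD_y+u_yD_xD_z+u_{xz}D_y-u_{xy}D_z
=D_y\hY-D_z\hX=\hY D_y-\hX D_z .
\end{equation}

Morozov \cite{Mor} found a recursion operator $\R_1^0\colon\phi\mapsto\phi'$ for shadows,
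\begin{equation}\label{eq:mor}
\phi'_y=u_y\phi_x-u_{xy}\phi,\qquad \phi'_z=-\phi_t+u_z\phi_x-u_{xz}\phi,
\end{equation}
whose inverse is denoted by $\R_{-1}^0$. A commuting hierarchy of nonlocal symmetries was given in \cite{MS}. Krasil'shchik and Voj\v c\'ak \cite{KV} expanded the Lax pair at $\mu=\infty$ and $\mu=0$ and described a large Lie algebra of symmetries in the resulting covering $\tau^\pm=\tau^+\oplus\tau^-$.

Voj\v c\'ak \cite{Voj} then found the operator $\R_0^1=t-z\R_{-1}^0$. To invert it he enlarged $\tau^\pm$ to a non-Abelian covering $\tau_w^\pm$, in which new hierarchies of symmetries appear. He conjectured that there are recursion operators $\R_i^{j+1}=t\R_i^j-z\R_{i-1}^j$ for all $i\in\mathbb Z$, $j\ge0$, each a composition of the basic ones. He also stated, without a proof of completeness, that all shadows in $\tau_w^\pm$ are generated from $0$, $u_t$ and $u-zu_z$.

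Later, Jahnov\'a and Voj\v c\'ak \cite{JV} introduced recursion operators acting on full-fledged symmetries as infinite matrices. They constructed two of them for the reduced quasi-classical self-dual Yang--Mills equation and conjectured that these and their inverses generate all the others. They expected the construction to work for \eqref{eq:mas} too and, as far as we recall, carried this out in a sequel. We therefore claim no priority for the full-fledged forms of $\R_{\pm1}^0$ and $\R_0^{\pm1}$. For the five-dimensional equation of Section~\ref{sec:6}, Krasil'shchik and Morozov \cite{KM} obtained two two-parameter families of recursion operators and proved that the members of the first are hereditary and compatible.

Three questions remain, and we know of no earlier answer to them.
\begin{itemize}
\item[1)] Is $\tau_w^\pm$ exceptional, or can any polynomial in the basic operators be inverted in a suitable covering?
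\item[2)] What are \emph{all} the shadows and symmetries in such a covering?
\item[3)] What are \emph{all} its recursion operators?
\end{itemize}

Our constructions borrow ideas from twistor theory. These are residue formulas for solutions of linearized equations \cite{MW}, recursion as multiplication of twistor functions \cite{DM}, and hidden symmetries as vector fields on twistor space \cite{PP,Iva}. Rational functions of a single recursion operator are considered for the sine-Gordon equation in \cite{Mar}. What we add is the family of coverings and, above all, the proofs of completeness.

\section{Coverings associated with plane curves}
\label{sec:2}

Let $\K=\mathbb R$ or $\mathbb C$. Functions are smooth in the first case and holomorphic in the second, and each depends on finitely many coordinates. Fix a square-free polynomial $P\in\K[\mu,\nu]$ of degree $d$ divisible by $\mu$, and put
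\[
\OO=\K[\mu,\nu,1/P].
\]
For generic $(t,z)$ the polynomial $P(\mu,\mu t-z)$ has $d$ simple roots $\kappa_0=0,\kappa_1,\dots,\kappa_{d-1}$. We work in a small convex neighbourhood of such a point. If $\K=\mathbb R$ we assume that the roots are real there, as they always are for a product of real linear factors. The indices $p=0,\dots,d-1,\infty$ will be called \emph{poles}.

For finite $p$, the map $(t,z)\mapsto(\kappa_p,\kappa_pt-z)$ has nonzero differential. Its image is a smooth arc of the curve $P=0$, and its fibres are line segments. Near this arc we use coordinates $(\epsilon,\rho)$, where $\epsilon$ is the factor of $P$ vanishing on the arc and $\rho$ is $\mu$ or $\nu$. For $p=0$ this means $(\epsilon,\rho)=(\mu,\nu)$. For $p=\infty$ we take $(\epsilon,\rho)=(1/\mu,\sigma)$. After the substitution $\nu=\mu t-z$, the function $\epsilon$ is a local parameter at the pole, and $\rho=\rho_0(t,z)+O(\epsilon)$ with $d\rho_0\ne0$. Both $\epsilon$ and $\rho$ are annihilated by $X$ and $Y$.

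Consider the formal series
\[
W^\infty=x+u\epsilon+\sum_{i\ge1}q_i\epsilon^{i+1},\qquad
W^0=y+\sum_{i\ge1}r_i\epsilon^i,\qquad
W^p=\sum_{i\ge0}w_i^p\epsilon^i\quad(0<p<d),
\]
and write $w_0^\infty=x$, $w_0^0=y$. We define the covering $\tau_P\colon\E_P\to\E$ by
\begin{equation}\label{eq:cov}
XW^p=YW^p=0\qquad\text{for all poles }p.
\end{equation}
For $p=\infty$ and $p=0$ these are the coverings $\tau^+$ and $\tau^-$ of \cite{KV}. For the other poles, \eqref{eq:cov} reads
\[
W_x=\mu u_y^{-1}W_y,\qquad W_t+\mu W_z=\mu u_zu_y^{-1}W_y .
\]
This expresses $w^p_{i,x}$ and $w^p_{i,t}$ through $w^p_{j,y}$ and $w^p_{j,z}$ with $j\le i$, and it is compatible because $[X,Y]=0$. So the new nonlocal variables are the $w_i^p$ and their $y$- and $z$-derivatives. We confine $x$ and $y$ to small intervals (discs), and $u_y$ and the $w^p_{0,y}$ to small intervals (discs) not containing zero. For $P=\mu\nu$ the extra pole is $\kappa_1=z/t$ with $\epsilon=\nu$, and $\tau_P$ is exactly $\tau_w^\pm$.

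Let $\F$ be the algebra of functions on $\E_P$. Let $\F_p$ be the algebra of formal Laurent series at $p$ over $\F$, with finite principal parts. Total derivatives act on $\F_p$ with $\mu$ held fixed, and $D_\mu$ denotes differentiation in $\mu$. The series $W_x^p$ is invertible in $\F_p$, and differentiating \eqref{eq:cov} in $x$ gives
\begin{equation}\label{eq:conj}
X(W^p_xV)=W^p_x\hX V,\qquad Y(W^p_xV)=W^p_x\hY V,\qquad V\in\F_p .
\end{equation}
The algebra $\Q=\F[\mu,1/P(\mu,\mu t-z)]$ contains $\OO$ and embeds in every $\F_p$. We put $\gamma=u_y/\mu\in\Q$.

A series is called \emph{regular} if it has no negative powers of $\epsilon$ for finite $p$, and if it is $O(1/\mu)$ for $p=\infty$. Total derivatives preserve regularity. By partial fractions, for any collection $U=(U^p)$, $U^p\in\F_p$, there is a unique $\Pi(U)\in\Q$ such that all $U^p-\Pi(U)$ are regular. Set
\[
\res U=-\sum_p\Res_pU^p\,d\mu .
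\]
This operation is $\F$-linear, commutes with the total derivatives and vanishes on $\Q$. For a regular collection it gives the coefficient of $1/\mu$ in $U^\infty$.

We encode a symmetry $S$ of $\E_P$ by the series $V^p=S(W^p)/W^p_x$. Their coefficients are related to the generating vector-function of $S$ by an invertible triangular substitution. Linearizing \eqref{eq:cov} and using \eqref{eq:conj}, we see that \emph{symmetries are exactly the regular collections $V$ such that}
\begin{equation}\label{eq:sym}
\hX V^p=\phi_y,\qquad \hY V^p=\phi_z\qquad\text{for all }p,
\end{equation}
where $\phi=S(u)=\res V$ is the shadow. The equation $\ell\phi=0$ follows from \eqref{eq:sym} by \eqref{eq:ell}. A symmetry with $\phi=0$ is called invisible.

\section{Recursion operators and hierarchies of nonlocal symmetries}
\label{sec:3}

All our constructions rest on one observation.

\begin{proposition}\label{prop:proj}
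Suppose that $\hX U^p=h_1$ and $\hY U^p=h_2$, where $h_1,h_2\in\Q$ do not depend on $p$. Then $V=U-\Pi(U)$ is a symmetry with the shadow $\res U$.
\end{proposition}

\begin{proof}
Put $\phi=\res V=\res U$. All the series $\hX V^p$ are expansions of the single element $h_1-\hX\Pi(U)$ of $\Q$. This element is regular at the finite poles and equals $\phi_y+O(1/\mu)$ at infinity. Hence it equals $\phi_y$. In the same way $\hY V^p=\phi_z$.
\end{proof}

\begin{proposition}\label{prop:R}
For $f\in\OO$ the formula
\begin{equation}\label{eq:R}
\R_fV=fV-\Pi(fV)
\end{equation}
takes symmetries to symmetries, and the new shadow is $\res{fV}$. Moreover, $\R_f+\R_g=\R_{f+g}$, $\R_f\R_g=\R_{fg}$ and $\R_1=\mathrm{id}$.
\end{proposition}

\begin{proof}
Since $Xf=Yf=0$, Proposition~\ref{prop:proj} applies with $h_1=f\phi_y$ and $h_2=f\phi_z$. The collection $\R_f\R_gV$ is regular and differs from $fgV$ by an element of $\Q$, so it equals $\R_{fg}V$. The rest is obvious.
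\end{proof}

Thus $\R_f$ is a matrix over $\F$ with finitely many nonzero entries in each row. Every factor of $P$ gives an invertible operator, which answers the first question.

\begin{remark}\label{rem:conj}
Let $P=\mu\nu$. The coefficient of $1/\mu$ in \eqref{eq:sym} at infinity is \eqref{eq:mor} with $\phi'=\res{\mu V}$. So $\R_\mu$ is the full-fledged form of $\R_1^0$. Put $\R_i^j=\R_{\mu^i\sigma^j}$. Since $\sigma=t-z/\mu$, we have
\[
\res{\mu^i\sigma^{j+1}V}=t\res{\mu^i\sigma^jV}-z\res{\mu^{i-1}\sigma^jV},\qquad
\R_i^j=\R_\mu^{\,i}\,\R_\sigma^{\,j}
\]
for all $i,j\in\mathbb Z$. This proves the conjectures of \cite[Remark~1]{Voj}.
\end{remark}

We turn to the symmetries. Let $\g$ be the set of collections $T=(Z;G^p)$, where
\[
Z=A\partial_\mu+B\partial_\nu\in\Der\OO,\qquad G^p=\sum_{k\ge k_p}\epsilon^kG^p_k(\rho,w).
\]
Here $A,B\in\OO$, $k_p\in\mathbb Z$, and the $G_k^p$ are arbitrary functions on the range of $(\rho_0,w_0^p)$. At each pole we regard $T$ as the formal vector field $Z+G^p\partial_w$ in the coordinates $(\epsilon,\rho,w)$. This makes $\g$ a Lie algebra and an $\OO$-module. It is the semidirect product of $\Der\OO$ with $d+1$ loop algebras.

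Put $C=At-B$ and $\tilde Z=AD_\mu+CD_z$. Then $\tilde Z\mu=A$, $\tilde Z\nu=B$, $XC=0$ and $YC=A$. Define
\begin{equation}\label{eq:U}
U_T^p=\frac{G^p(\epsilon,\rho,W^p)-\tilde ZW^p}{W^p_x},\qquad S_T=U_T-\Pi(U_T),
\end{equation}
where $G^p_k(\rho,W^p)$ is understood as a Taylor series at $(\rho_0,w_0^p)$.

\begin{proposition}\label{prop:S}
$S_T$ is a symmetry with the shadow $\res{U_T}$, and
\[
\R_fS_T=S_{fT},\qquad [S_T,S_{T'}]=S_{[T,T']}.
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:cov} in $\mu$ and $z$, we get
\[
XW_\mu=-\gamma W_x,\qquad YW_\mu=-W_z,\qquad XW_z=u_{yz}W_x,\qquad YW_z=u_{zz}W_x .
\]
The series $G^p(\epsilon,\rho,W^p)$ is annihilated by $X$ and $Y$. So \eqref{eq:conj} gives
\begin{equation}\label{eq:XU}
\hX U_T^p=\gamma A-Cu_{yz},\qquad \hY U_T^p=-Cu_{zz},
\end{equation}
and Proposition~\ref{prop:proj} applies. The relation $\R_fS_T=S_{fT}$ follows from $U_{fT}=fU_T$.

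To find the bracket, let $S_T$ act on $\F_p$ coefficientwise, and consider the derivation
\[
N_T=\tilde Z+\Pi(U_T)D_x+S_T .
\]
By \eqref{eq:U} it takes $\mu$, $\nu$, $W^p$ to $A$, $B$, $G^p(\epsilon,\rho,W^p)$. By the chain rule, $[N_T,N_{T'}]$ acts on $\mu$, $\nu$, $W^p$ in the same way as $N_{[T,T']}$.

On the other hand, symmetries commute with $D_\mu$, $D_z$ and $D_x$. Hence $[N_T,N_{T'}]-[S_T,S_{T'}]$ is a combination of these three derivations with coefficients in $\Q$ that do not depend on $p$. Its values on $\mu$ and $\nu$ show that it equals $\widetilde{[Z,Z']}+hD_x$ for some $h\in\Q$. Evaluating on $W^p$, we obtain
\[
[S_T,S_{T'}](W^p)/W^p_x=U^p_{[T,T']}-h .
\]
The left-hand side is regular, so $h=\Pi(U_{[T,T']})$.
\end{proof}

\begin{remark}\label{rem:seeds}
The derivations $-\mu\partial_\nu$ and $\mu\partial_\mu+\nu\partial_\nu$ form a basis of the $\OO$-module $\Der\OO$. Their shadows are $u_t$ and $u-zu_z$. For $P=\mu\nu$ the algebra $\Der\OO$ is the Witt algebra of rank two, and multiplication by $\mu^i\sigma^j$ gives the hierarchies $\Psi_i^j$, $\Omega_i^j$ of \cite{KV,Voj}, up to images of zero. For instance, the residues for $Z=-\mu\sigma^{-1}\partial_\nu$ at $\mu=\infty$ and $\mu=z/t$ add up to
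\[
\psi_{0,0}^{-1}=\frac{u_t}{t}-\frac{zw_{0,t}}{t^2w_{0,x}}-\frac{z^2w_1}{t^3w_{0,x}} .
\]
The families $\Upsilon$, $\Xi$, $\Theta$ of those papers come from $G^\infty$, $G^0$, $G^1$, respectively.
\end{remark}

\begin{remark}
The simplest case that is not a union of lines is $P=\mu(\mu^2-2\nu)$. The new poles are $\kappa_\pm=t\pm\delta$, where $\delta=\sqrt{t^2-2z}$. The series $G^+=-2g(\mu,w)/(\mu^2-2\nu)$, with $g$ arbitrary, gives a symmetry with the shadow
\[
\frac{g(t+\delta,\,w_0^+)}{\delta\,w^+_{0,x}} .
\]
The inverse of $\R_{\mu^2-2\nu}$ produces the shadow $\bigl(V^-|_{\mu=\kappa_-}-V^+|_{\mu=\kappa_+}\bigr)/(2\delta)$.
\end{remark}

\section{Symbols of Cartan forms}
\label{sec:4}

To solve the determining equations in all orders we need a convenient notion of the leading term of a nonlocal function.

Let $d_v$ be the Cartan differential on $\E_P$ and $\Lambda$ the $\F$-module of Cartan one-forms. Put $\omega=d_vu$ and $\theta^p=d_vW^p/W^p_x$. The collection $\theta$ is regular, $\res\theta=\omega$, and $\hX\theta^p=\omega_y$, $\hY\theta^p=\omega_z$.

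Any operator $\Delta$ in total derivatives with coefficients in $\Q$ defines a form $\res{\Delta\theta}\in\Lambda$. Its value on a symmetry $V$ is $\res{\Delta V}$. Since $\res{\,\cdot\,}$ vanishes on rational functions,
\begin{equation}\label{eq:ideal}
\res{\Delta\hX\theta}=\res{\Delta\hY\theta}=0 .
\end{equation}

\begin{proposition}\label{prop:basis}
Every Cartan form equals $\res{\Delta\theta}$ for a unique operator $\Delta=\sum f_{ij}D_x^iD_z^j$ with $f_{ij}\in\Q$. A Cartan form that vanishes on all the symmetries $S_T$ is zero.
\end{proposition}

\begin{proof}
Up to sign, the forms $\res{\mu^k\theta}$ and $\res{(\mu-\kappa_p)^{-k-1}\theta}$, $k\ge0$, are the coefficients of the series $\theta^p$. These coefficients and their total derivatives span $\Lambda$. Hence every form is $\res{\Delta\theta}$ for some $\Delta$. By \eqref{eq:ideal} we can eliminate $D_y$ and $D_t$ from $\Delta$.

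For both remaining claims it suffices to show that $\Delta=\sum f_{ij}D_x^iD_z^j$ is zero if $\res{\Delta S_T}=0$ for all $T$. Take $Z=0$ and $G^\infty=\mu^k\nu^jw^i$, with the other $G^p$ equal to zero. Writing $W=W^\infty$, we get
\[
\Res_\infty\mu^k\Delta(\nu^jW^i/W_x)\,d\mu=0,\qquad k\in\mathbb Z,\quad i,j\ge0 .
\]
So the operator $\Delta\circ W_x^{-1}$ annihilates all polynomials in $\nu$ and $W$.

Suppose that $\Delta\neq0$ has order $n$ and leading part $f(D_x,D_z)$. Take the $n$-fold commutator of $\Delta\circ W_x^{-1}$ with $aW+b\nu$, where $a,b\in\K$, and apply it to $1$. The result vanishes, and it equals $n!\,f(aW_x,aW_z-b)/W_x$. Since $a,b$ are arbitrary and $W_x$ is invertible, $f=0$, a contradiction.
\end{proof}

The \emph{order} of the form $\chi=\res{\Delta\theta}$ is the order of this unique $\Delta$. If it is at most $n$, the \emph{symbol} of $\chi$ is
\[
\sm_n\chi=\sum_{i+j=n}f_{ij}\alpha^i\beta^j\in\Q[\alpha,\beta].
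\]
The order and symbol of a function $g\in\F$ are those of $d_vg$. For example, $\sm_0u=1$. Sums and products of functions of order at most $n$ have order at most $n$.

Let $f=\sm_n\chi$. By \eqref{eq:ideal}, the forms $D_x\chi$, $D_y\chi$, $D_z\chi$ have order at most $n+1$ and symbols $\alpha f$, $\gamma\alpha f$, $\beta f$. Next,
\begin{alignat*}{2}
[\hX,D_x]&=u_{xy}D_x-u_{xxy},\qquad &[\hX,D_z]&=u_{yz}D_x-u_{xyz},\\
[\hY,D_x]&=u_{xz}D_x-u_{xxz},\qquad &[\hY,D_z]&=u_{zz}D_x-u_{xzz}.
\end{alignat*}
Therefore the forms $\res{\hX\Delta\theta}=\res{[\hX,\Delta]\theta}$ and $\res{\hY\Delta\theta}=\res{[\hY,\Delta]\theta}$ have order at most $n$. Their symbols are
\begin{equation}\label{eq:bold}
\bX f=Xf+\alpha(u_{xy}f_\alpha+u_{yz}f_\beta),\qquad
\bY f=Yf+\alpha(u_{xz}f_\alpha+u_{zz}f_\beta).
\end{equation}
By \eqref{eq:ell}, the form $\ell\chi$ has order at most $n+1$, and
\begin{equation}\label{eq:smell}
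\sm_{n+1}\ell\chi=\gamma\alpha\bY f-\beta\bX f .
\end{equation}
For a function $\kappa(t,z)$, let $X_\kappa$, $Y_\kappa$ be the fields \eqref{eq:lax} with $\mu$ replaced by $\kappa$. Since $X_\kappa=X+(\kappa-\mu)D_y$ and $Y_\kappa=Y+(\kappa-\mu)D_z$,
\begin{equation}\label{eq:smX}
\sm_{n+1}X_\kappa\chi=(\kappa-\mu)\gamma\alpha f,\qquad
\sm_{n+1}Y_\kappa\chi=(\kappa-\mu)\beta f .
\end{equation}
Note that $\kappa-\mu$ is not a zero divisor in $\Q$.

We call a constant $c$ \emph{large} if $|c|>\sup|\kappa_p|$ for all finite $p$. Such a constant can be substituted for $\mu$ in any element of $\Q$, and an element that vanishes at all large $c$ is zero.

\begin{proposition}\label{prop:int}
\leavevmode
\begin{itemize}
\item[(a)] The solutions $g\in\F_p$ of $Xg=Yg=0$ are exactly the series $G^p(\epsilon,\rho,W^p)$.
\item[(b)] If $V\in\F_p$ satisfies $\hX V=\phi_y$ and $\hY V=\phi_z$ with $\phi\in\F$, then $V+G^p(\epsilon,\rho,W^p)/W^p_x$ is regular for a suitable $G^p$.
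\item[(c)] The solutions $f\in\Q$ of $Xf=Yf=0$ are exactly the elements of $\OO$.
\end{itemize}
\end{proposition}

\begin{proof}
First let $g\in\F$ satisfy $X_\kappa g=0$. Then $X_\kappa d_vg=g_x\omega_y$, and the right-hand side has order at most one. By \eqref{eq:smX}, $g$ cannot have order $n\ge1$. So $d_vg=\res{h\theta}$ with $h\in\Q$, and comparing the symbols of order one gives
\begin{equation}\label{eq:h}
(\kappa-\mu)h=g_x .
\end{equation}

(a) Let $g=\epsilon^kg_k+\cdots$ be a solution. We claim that $g_k$ is a function of $\rho_0$ and $w_0^p$. For finite $p$ it satisfies $X_\kappa g_k=Y_\kappa g_k=0$ with $\kappa=\kappa_p$, and for $p=\infty$ it satisfies $D_yg_k=D_zg_k=0$.

If $p=\infty$, the symbol of $D_yd_vg_k=0$ shows that $d_vg_k=0$. Hence $g_k=g_k(t,x)$.

If $p=0$, then $X_0=-u_yD_x$, so $D_xg_k=0$ and $h=0$ by \eqref{eq:h}. Now $Y_0g_k=0$ gives $g_k=g_k(z,y)$.

For the other poles, \eqref{eq:h} gives $d_vg_k=D_x(g_k)\,d_vw_0^p/w^p_{0,x}$. So $g_k$ is a function of $x,y,z,t,w_0^p$. Since $X_\kappa w_0^p=0$, the first equation becomes $\kappa\,\partial_yg_k-u_y\,\partial_xg_k=0$. As $u_y$ is an independent coordinate, $\partial_xg_k=\partial_yg_k=0$. The second equation becomes $(\partial_t+\kappa\partial_z)g_k=0$, that is, $g_k$ is constant on the level lines of $\rho_0$. The claim is proved.

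Write $g_k=G_k(\rho_0,w_0^p)$, subtract the solution $\epsilon^kG_k(\rho,W^p)$ from $g$, and repeat. This proves (a).

(b) The series $g=W_x^pV$ satisfies $Xg=\phi_yW_x^p$ and $Yg=\phi_zW_x^p$. As long as $V$ is not regular, the right-hand sides do not contribute to the equations for the leading coefficient of $g$. So finitely many subtractions as in (a) make $V$ regular.

(c) Let $c$ be large and $g=f|_{\mu=c}$, so that $X_cg=0$. Putting $\mu=c$ in \eqref{eq:h}, we get $g_x=0$ and then $h=0$. Hence $g$ depends on $t$ and $z$ only. It follows that for large $N$ the function $P^Nf$ is a polynomial $F=\sum_{k=0}^nF_k(t,z)\mu^k$ with $YF=0$. This means
\[
\partial_tF_k+\partial_zF_{k-1}=0,\qquad k=0,\dots,n+1,\qquad F_{-1}=F_{n+1}=0 .
\]
So $F_0=F_0(z)$ and $\partial_z^{n+1}F_0=0$. Then $(F-F_0(-\nu))/\mu$ is a polynomial solution of lower degree in $\mu$. By induction, $F\in\K[\mu,\nu]$.
\end{proof}

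The next statement is what rules out higher orders.

\begin{proposition}\label{prop:transport}
Let $f\in\Q[\alpha,\beta]$ be homogeneous of degree $n$ and satisfy
\begin{equation}\label{eq:transport}
\gamma\alpha\bY f=\beta\bX f .
\end{equation}
Then $f=0$ if $n\ge1$, and $f\in\OO$ if $n=0$.
\end{proposition}

\begin{proof}
Fix a large $c$ and numbers $\alpha_0\ne0$ and $\beta_0$. Let a bar denote the substitution $\mu=c$, $\alpha=\alpha_0$, $\beta=\beta_0$. Then \eqref{eq:transport} gives the following identity in $\F$:
\begin{equation}\label{eq:bar}
\bar\gamma\alpha_0Y_c\bar f-\beta_0X_c\bar f
+\bar\gamma\alpha_0^2(u_{xz}\bar f_\alpha+u_{zz}\bar f_\beta)
-\alpha_0\beta_0(u_{xy}\bar f_\alpha+u_{yz}\bar f_\beta)=0 .
\end{equation}
Put $L=\bar\gamma\alpha_0\beta-\beta_0\gamma\alpha$. It is not a zero divisor in $\Q[\alpha,\beta]$, because its coefficient at $\beta$ is invertible. Let $m$ be the largest order of the coefficients of $f|_{\mu=c}$.

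Suppose that $m\ge2$. Only the first two terms of \eqref{eq:bar} contribute to its symbol of order $m+1$, which by \eqref{eq:smX} is $(c-\mu)L\sm_m\bar f$. So $\sm_m\bar f=0$ for all $\alpha_0\neq0$ and $\beta_0$. This contradicts the choice of $m$.

Hence $m\le1$. The symbols of $u_{xz}$, $u_{zz}$, $u_{xy}$, $u_{yz}$ are $\alpha\beta$, $\beta^2$, $\gamma\alpha^2$, $\gamma\alpha\beta$. So the symbol of order two of \eqref{eq:bar} factors as
\begin{equation}\label{eq:factor}
L\cdot\bigl((c-\mu)\sm_1\bar f+\alpha_0(\alpha\bar f_\alpha+\beta\bar f_\beta)\bigr)=0 .
\end{equation}
Cancel $L$ and put $\mu=c$. This gives $\bar f_\alpha=\bar f_\beta=0$. Since $c$, $\alpha_0$ and $\beta_0$ are arbitrary, $f_\alpha=f_\beta=0$, and so $f=0$ for $n\ge1$.

For $n=0$, equation \eqref{eq:transport} says that $Xf=Yf=0$, and Proposition~\ref{prop:int}(c) applies.
\end{proof}

\section{Complete description of symmetries and recursion operators}
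\label{sec:5}

We can now answer the second question.

\begin{theorem}\label{thm:1}
The map $T\mapsto S_T$ is an isomorphism of $\g$ onto the Lie algebra of all symmetries of $\E_P$. Every shadow in $\tau_P$ lifts to a symmetry, and so equals $\res{U_T}$ for some $T$. The symmetry $S_T$ is invisible if and only if $Z=0$, all $U_T^p$ are regular and $U_T^\infty=O(\mu^{-2})$.
\end{theorem}

\begin{proof}
\emph{Step 1: the symbol of a shadow.} Let $\phi\in\F$ and $\ell\phi=0$. Applying $d_v$, we get
\begin{equation}\label{eq:dv}
\ell(d_v\phi)+\phi_y\omega_{xz}-\phi_z\omega_{xy}+\phi_{xz}\omega_y-\phi_{xy}\omega_z=0 .
\end{equation}
If $\phi$ had order $n\ge2$, then by \eqref{eq:smell} its symbol would be a nonzero solution of \eqref{eq:transport}. Proposition~\ref{prop:transport} excludes this. So $\phi$ has order at most one, and $f=\sm_1\phi=a\alpha+b\beta$ with $a,b\in\Q$. The symbol of order two of \eqref{eq:dv} is
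\[
\gamma\alpha\bY f-\beta\bX f+\phi_y\alpha\beta-\gamma\phi_z\alpha^2=0 .
\]
Its coefficients at $\beta^2$, $\alpha\beta$ and $\alpha^2$ give
\begin{equation}\label{eq:ab}
Xb=0,\qquad \hX a=\phi_y+\gamma\,Yb-bu_{yz},\qquad \hY a=\phi_z-bu_{zz}.
\end{equation}

\emph{Step 2: the derivation.} Put $A=Yb$. Then $XA=YXb=0$. Apply $\hY$ to the second equation of \eqref{eq:ab}, apply $\hX$ to the third, and subtract. Since $\hY\gamma=u_{yz}$, formula \eqref{eq:ell} gives
\[
0=\ell\phi+(Au_{yz}+\gamma\,YA)-Au_{yz}-b\,\ell(u_z)=\gamma\,YA .
\]
Thus $A$ and $B=At-b$ are annihilated by $X$ and $Y$, and they lie in $\OO$ by Proposition~\ref{prop:int}(c). Let $Z=A\partial_\mu+B\partial_\nu$, so that $C=b$, and let $U_Z=U_{(Z;0)}$. Comparing \eqref{eq:ab} with \eqref{eq:XU}, we see that each series $a-U_Z^p$ satisfies \eqref{eq:sym}.

\emph{Step 3: the lift.} By Proposition~\ref{prop:int}(b) there are $G^p$ such that all the series
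\begin{equation}\label{eq:V}
V^p=a-U_Z^p+G^p(\epsilon,\rho,W^p)/W^p_x
\end{equation}
are regular. For $T=(-Z;G^p)$ this reads $V=U_T+a$. Hence $a=-\Pi(U_T)$ and $V=S_T$.

The shadow $\phi'$ of $S_T$ satisfies $\phi'_y=\phi_y$ and $\phi'_z=\phi_z$. As in the proof of Proposition~\ref{prop:int}(a), $\phi-\phi'=g(t,x)$. Adding $\epsilon g(\rho,w)$ to $G^\infty$ changes the shadow by $g$, so we obtain a lift of $\phi$.

\emph{Step 4: surjectivity.} Let $V$ be any symmetry and apply Steps 1 and 2 to its shadow. The series $V^p-a+U^p_Z$ is annihilated by $\hX$ and $\hY$. By \eqref{eq:conj} and Proposition~\ref{prop:int}(a), $V$ has the form \eqref{eq:V}. Hence $V=S_T$ as in Step~3.

\emph{Step 5: injectivity.} Let $S_T$ be invisible and put $\Pi=\Pi(U_T)$. By \eqref{eq:sym} and \eqref{eq:XU}, the pair $a=\Pi$, $b=C$ satisfies \eqref{eq:ab} with $\phi=0$. So $\Pi\alpha+C\beta$ solves \eqref{eq:transport}, and $\Pi=C=0$ by Proposition~\ref{prop:transport}. Then $A=YC=0$ and $B=0$, and therefore $S_T=U_T=(G^p/W_x^p)$. This gives the description of the invisible symmetries, the converse being obvious. It also shows that $S_T=0$ only for $T=0$. The bracket was found in Proposition~\ref{prop:S}.
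\end{proof}

\begin{remark}
If $Z=0$ and only one $G^p$ is nonzero, then $S_{fT}$ is invisible when $f$ is a high power of $P$ (for finite $p$) or of $1/\mu$ (for $p=\infty$). Together with Remark~\ref{rem:seeds}, this shows that every symmetry is a finite sum of images, under the operators $\R_f$, of invisible symmetries and of the lifts of $u_t$ and $u-zu_z$. For $P=\mu\nu$ this proves the statement on three seeds made in \cite{Voj}.
\end{remark}

We pass to the third question. By a \emph{recursion operator} in $\tau_P$ we mean a matrix of operators in total derivatives with coefficients in $\F$, having finitely many nonzero entries in each row, which takes generating vector-functions of symmetries to those of symmetries. This includes the matrices of functions used in \cite{JV}. Each row is a Cartan form, and we identify operators that act in the same way.

\begin{theorem}\label{thm:2}
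\leavevmode
\begin{itemize}
\item[(a)] A Cartan form takes all symmetries to shadows if and only if it equals $\res{f\theta}$ with $f\in\OO$.
\item[(b)] The map $f\mapsto\R_f$ is an isomorphism of $\K[\mu,\nu,1/P]$ onto the algebra of all recursion operators in $\tau_P$.
\item[(c)] All these operators are hereditary and pairwise compatible.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Sufficiency is Proposition~\ref{prop:R}. Conversely, let $\chi$ take symmetries to shadows. Then $\ell\chi$ vanishes on all symmetries, so $\ell\chi=0$ by Proposition~\ref{prop:basis}. By \eqref{eq:smell}, the leading symbol of $\chi$ solves \eqref{eq:transport}. Now apply Proposition~\ref{prop:transport}.

(b) The map is a homomorphism by Proposition~\ref{prop:R}, and it is injective by Proposition~\ref{prop:basis}. Let $\R$ be a recursion operator. By (a), its first row is $\res{f\theta}$ for some $f\in\OO$. So $\R-\R_f$ takes all symmetries to invisible ones.

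Arrange the rows of $\R-\R_f$ into series $\Theta^p$ with coefficients in $\Lambda$, in the same way as the components of a symmetry are arranged into $V^p$. By \eqref{eq:sym} and Proposition~\ref{prop:basis}, $\hX\Theta^p=0$. If $\Theta^p\ne0$, the leading coefficient $\chi\neq0$ of $W_x^p\Theta^p$ satisfies $X_{\kappa_p}\chi=0$, or $D_y\chi=0$ when $p=\infty$. In either case its leading symbol vanishes, see \eqref{eq:smX}. This is impossible, so $\R=\R_f$.

(c) Under the isomorphism of Theorem~\ref{thm:1}, $\R_f$ is multiplication by $f$ in $\g$. We have $[T,fT']=f[T,T']+Z(f)T'$, and hence
\[
[fT,fT']-f[fT,T']-f[T,fT']+f^2[T,T']=0 .
\]
So the Nijenhuis torsion of $\R_f$ vanishes. The same holds for $\R_f+\R_g=\R_{f+g}$, which is compatibility.
\end{proof}

\begin{remark}
Different curves give inequivalent coverings of $\E$. Indeed, an equivalence of $\tau_P$ and $\tau_{P'}$ identifies their algebras of recursion operators. The first row $\chi$ of $\R_\mu$ is the only solution in $\Lambda$ of $D_y\chi=u_y\omega_x-u_{xy}\omega$, and the first row of $\R_\nu$ is $t\chi-z\omega$. So the identification preserves $\mu$ and $\nu$. Then $\K[\mu,\nu,1/P]=\K[\mu,\nu,1/P']$, and $P'$ is proportional to $P$.
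\end{remark}

\section{Two related equations}
\label{sec:6}

At the end of \cite{Voj} it is proposed to study the five-dimensional equation
\begin{equation}\label{eq:5d}
u_{yz}=u_{ts}+u_su_{xz}-u_zu_{xs}
\end{equation}
and its reduction $D_s=D_x$,
\begin{equation}\label{eq:ym}
u_{yz}=u_{tx}+u_xu_{xz}-u_zu_{xx}.
\end{equation}
The latter is the reduced quasi-classical self-dual Yang--Mills equation of \cite{JV}. It becomes the 4D Pavlov equation when $y$ and $z$ are interchanged.

For both equations we keep $Y$ and $\hY$, and take
\[
X=\mu D_s+D_y-u_sD_x,\qquad \hX=X+u_{xs},
\]
with $s=x$ in the case of \eqref{eq:ym}. Then $[X,Y]=0$ and $\ell=D_s\hY-D_z\hX=\hY D_s-\hX D_z$. For \eqref{eq:5d} there is one more first integral, $\nu'=\mu y-s$.

Let $P$ be any square-free polynomial in $\mu,\nu$ for \eqref{eq:ym}, or in $\mu,\nu,\nu'$ for \eqref{eq:5d}. Divisibility by $\mu$ is no longer required. Let $\OO$ be the polynomial algebra with $P$ inverted. Define $\tau_P$ by \eqref{eq:cov}, with $W^p=\sum_{i\ge0}w_i^p\epsilon^i$ and $w^p_{0,x}\ne0$ at \emph{all} finite poles, and with
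\[
W^\infty=x+u\epsilon+q_1\epsilon^2+\cdots\ \text{ for \eqref{eq:5d}},\qquad
W^\infty=-y+x\epsilon+u\epsilon^2+q_1\epsilon^3+\cdots\ \text{ for \eqref{eq:ym}}.
\]
At the finite poles the system is solved for $W_y$ and $W_t$. In the case of \eqref{eq:5d}, $\rho$ is a pair of coordinates on the surface $P=0$, and $\rho=(\nu/\mu,\nu'/\mu)$ at infinity. The algebra $\g$ is built from $\Der\OO$ and the series $G^p$ as before.

\begin{theorem}\label{thm:3}
Theorems~\ref{thm:1} and~\ref{thm:2} hold for the coverings $\tau_P$ of \eqref{eq:5d} and \eqref{eq:ym}.
\end{theorem}

\begin{proof}
We list the changes in Sections~\ref{sec:2}--\ref{sec:5}. In both cases $D_y$ and $D_t$ are eliminated in Proposition~\ref{prop:basis} without dividing by $\mu$.

\emph{Equation \eqref{eq:ym}.} Replace $\gamma$ by $1$, and replace $y$-derivatives by $x$-derivatives in \eqref{eq:sym}, \eqref{eq:XU}, \eqref{eq:bold}, \eqref{eq:bar}, \eqref{eq:dv}, \eqref{eq:ab} and the accompanying arguments. Now $X_\kappa=X+(\kappa-\mu)D_x$, so \eqref{eq:smX} and \eqref{eq:h} keep their form.

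In Proposition~\ref{prop:int}(a), the first equation at a finite pole becomes $(\kappa-u_x)\partial_xg_k+\partial_yg_k=0$, which again gives $\partial_xg_k=\partial_yg_k=0$. At infinity, $D_xg_k=D_zg_k=0$ gives $g_k=g_k(t,y)$, a function of $\rho_0=t$ and $w_0^\infty=-y$. In Step~3 we add $\epsilon^2g(\rho,-w)$ to $G^\infty$. Nothing else changes.

\emph{Equation \eqref{eq:5d}.} Replace $y$-derivatives by $s$-derivatives in the same places. For $Z=A\partial_\mu+B\partial_\nu+B'\partial_{\nu'}$ put $C'=Ay-B'$ and $\tilde Z=AD_\mu+CD_z+C'D_s$. We have $XW_\mu=-W_s$, $XC'=YC=A$ and $XC=YC'=0$. So \eqref{eq:XU} becomes
\begin{equation}\label{eq:XU5}
\hX U_T^p=-Cu_{sz}-C'u_{ss},\qquad \hY U_T^p=-Cu_{zz}-C'u_{sz}.
\end{equation}

In Proposition~\ref{prop:basis} the operators $\Delta$ involve $D_x$, $D_z$, $D_s$, and we test them on polynomials in $W$, $\nu$, $\nu'$. Symbols acquire a third variable $\eta$, corresponding to $D_s$, which replaces $\gamma\alpha$ everywhere. Formulas \eqref{eq:bold} become
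\[
\bX f=Xf+\alpha(u_{xs}f_\alpha+u_{sz}f_\beta+u_{ss}f_\eta),\qquad
\bY f=Yf+\alpha(u_{xz}f_\alpha+u_{zz}f_\beta+u_{sz}f_\eta).
\]

In Proposition~\ref{prop:int}, formula \eqref{eq:h} is unchanged. At a finite pole we obtain
\[
\partial_xg_k=(\partial_y+\kappa\partial_s)g_k=(\partial_t+\kappa\partial_z)g_k=0,
\]
so $g_k$ is constant on the planes $\rho_0=\mathrm{const}$. At infinity $g_k=g_k(t,y,x)$. In part (c) the $F_k$ depend on $y,z,t,s$ and satisfy also $\partial_yF_k+\partial_sF_{k-1}=0$. So $F_0(z,s)$ is a polynomial of degree at most $n$, and we subtract $F_0(-\nu,-\nu')$.

In Proposition~\ref{prop:transport} we also substitute $\eta=\eta_0\ne0$. Then $L=\eta_0\beta-\beta_0\eta$, and the bracket in \eqref{eq:factor} gains the term $\alpha_0\eta\bar f_\eta$. The conclusion is the same.

Finally, in Step~1 we have $\sm_1\phi=a\alpha+b\beta+b'\eta$, and \eqref{eq:ab} becomes
\[
Xb=Yb'=0,\quad Yb=Xb',\quad
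\hX a=\phi_s-bu_{sz}-b'u_{ss},\quad \hY a=\phi_z-bu_{zz}-b'u_{sz}.
\]
For $A=Yb=Xb'$ we get $XA=YXb=0$ and $YA=XYb'=0$. So $A$, $B=At-b$ and $B'=Ay-b'$ lie in $\OO$. By \eqref{eq:XU5}, the series $a-U_Z^p$ satisfies the analogue of \eqref{eq:sym}. Steps~3--5 and the proof of Theorem~\ref{thm:2} then apply, with $\Pi\alpha+C\beta+C'\eta$ in Step~5.
\end{proof}

\begin{remark}
For \eqref{eq:ym} and $P=\mu\nu$, the covering $\tau_P$ is the covering $\tau^q\oplus\tau^m\oplus\tau^r$ of \cite{JV}, up to signs of the nonlocal variables. Its algebra of recursion operators is therefore $\K[\mu^{\pm1},\nu^{\pm1}]$. It is generated by two commuting operators and their inverses, which is the structure conjectured in \cite{JV}. We have not compared the two matrices of \cite{JV} with ours entry by entry. Being invertible, each of them must be a constant multiple of some $\R_{\mu^i\nu^j}$.
\end{remark}

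\section{Conclusions}

The basic recursion operators of the 4D MAS equation are the coordinates on a plane. Removing a curve from this plane corresponds to passing to a covering. The regular functions on the complement are then all the recursion operators. Its vector fields, together with one loop algebra for each pole, are all the nonlocal symmetries. The explicit dependence of the operators on $t$ and $z$, noted in \cite{Voj}, comes from the incidence relation $\nu=\mu t-z$.

Our results are local, and they concern the coverings $\tau_P$ rather than arbitrary coverings. Over $\mathbb R$ they require real poles. We have not treated the modified MAS equation of \cite{MS} or the remaining 4D linearly degenerate equations. For these, the main step would be an analogue of Proposition~\ref{prop:transport}.

\end{document}
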